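\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\lc}{\lambda_{\mathrm{crit}}}
\newcommand{\ls}{\lambda_{\mathrm{sep}}}

\title{A short proof of the Efimov asymptotics in an internal
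spectral gap of a three-particle lattice Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lakaev's theorem on the Efimov effect for
two identical fermions and a third particle on \(\Z^3\) with repulsive
interactions. The theorem counts the eigenvalues that accumulate at
the top of the free band. They lie above the essential spectrum when
the fermion--fermion coupling is weak or critical, and in an internal
gap when it is strong. We compute the traces of powers of the exact
Birman--Schwinger operator by dominated convergence, so that no
approximating operators or remainder estimates are needed. The
essential spectrum above the free band is read off from the diagonal
of one operator matrix. All parts of the theorem are recovered, with
the same coefficient and for all mass ratios
\(\gamma>\gamma_*\approx13.607\).
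\end{abstract}

\section{Introduction}
\label{sec:intro}

Lakaev \cite{Lakaev2026} recently showed that a three-particle lattice
Hamiltonian can have an Efimov sequence inside a gap of its essential
spectrum. He also showed that the interaction which opens the gap
does not change the leading term of the eigenvalue count. We prove
his theorem by a shorter argument that relies only on textbook
operator theory.

\subsection{Main contributions}

The proof is simpler than that of \cite{Lakaev2026} in three respects.
\begin{itemize}
\item[(N1)] The counting law comes from one computation of traces
(Proposition~\ref{prop:traces}). This replaces three successive
approximations: by a cut-off principal part, by a homogeneous kernel,
and by a periodic convolution. Their Hilbert--Schmidt error estimates
and the stability lemma that links them are no longer needed. Of the
mixed-channel determinant we use only a lower bound and the leading
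term.
\item[(N2)] The essential spectrum above the free band is found
without an HVZ theorem or Weyl sequences. It turns out to be empty or
a single interval (Proposition~\ref{prop:ess}).
\item[(N3)] Weak, critical and strong fermion couplings are treated
together, by one counting identity and one trace-norm bound
(Subsection~\ref{subsec:BS}). No operator has to be continued to the
threshold.
\end{itemize}

\subsection{Relation to previous results}

The effect found by Efimov \cite{Efimov1970} was first proved by
Yafaev \cite{Yafaev1974}. Sobolev \cite{Sobolev1993} obtained the
logarithmic counting law by reducing the problem, modulo controlled
errors, to a truncated convolution. His scheme was carried to lattices
in \cite{ALM2004} and to two fermions and a third particle in \(\R^3\)
in \cite{BastiTeta2017}, and it is the scheme of \cite{Lakaev2026}.
The lattice effect for \(\gamma>\gamma_*\) without direct fermion
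interaction goes back to Lakaev and Shermatov; see
\cite[Section~1.2]{Lakaev2026}. For a different lattice model, with
attractive contact interactions, Muminov \cite{Muminov2009} found
infinitely many eigenvalues in a gap.

Finding an eigenvalue distribution from traces of powers is the
classical method of Kac, Murdock, and Szeg\H{o} \cite{KMS1953}.
On a logarithmic scale it was applied to products of spectral
projections in \cite{GKMO2016,FrankPushnitski2015}. We apply it to the
three-particle operator itself, before any approximation. Counting
eigenvalues in a gap by monotone crossings is also standard; see
\cite{Pushnitski2009}.

Several ingredients are taken from \cite{Lakaev2026}. These are the
channel factorisation, the Fredholm argument (used there for one
inclusion of the HVZ formula), the comparison and Hessian arguments of
Appendix~\ref{app}, the use of the vanishing of the fermion form
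factors, the analyticity of the symbol, and the degree-one test
function. We prove everything we need about them, and no result of
\cite{Lakaev2026} is assumed.

\subsection{Model, notation, and main result}

We identify the torus \(\T^3\) with \((-\pi,\pi]^3\), write \(|p|\) for
the distance to \(0\), and put \(\eta(dp)=(2\pi)^{-3}dp\) and
\(\varepsilon(p)=2\sum_{\ell=1}^3(1-\cos p_\ell)\). Let
\(\cH^{\mathrm a}\) be the space of antisymmetric functions in
\(L^2((\T^3)^2,\eta\otimes\eta)\). For total quasi-momentum \(K\), mass
ratio \(\gamma\), and couplings \(\lambda\ge0\), \(\mu>0\), the
Hamiltonian on \(\cH^{\mathrm a}\) is
\[
H=e_K+\lambda V_{12}+\mu(V_{13}+V_{23}),\qquad
e_K(p,q)=\varepsilon(p)+\varepsilon(q)+\gamma\varepsilon(K-p-q),
\]
where \(e_K\) acts by multiplication and
\begin{gather*}
(V_{13}f)(p,q)=\int f(t,q)\,\eta(dt),\qquad
(V_{23}f)(p,q)=\int f(p,t)\,\eta(dt),\\
(V_{12}f)(p,q)=2\sum_{j=1}^3\int\cos(p_j-t_j)f(t,p+q-t)\,\eta(dt).
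\end{gather*}
For \(0<\varkappa<1\), let
\begin{equation}
\label{eq:Lambda}
\Lambda(\varkappa)
=\frac{2}{\pi\sqrt{1-\varkappa^2}}
\int_0^1\frac{t\arcsin(\varkappa t)}{\sqrt{1-\varkappa^2t^2}}\,dt
=\frac{2\bigl[\varkappa-\sqrt{1-\varkappa^2}\arcsin\varkappa\bigr]}
{\pi\varkappa^2\sqrt{1-\varkappa^2}} .
\end{equation}
This function increases strictly from \(0\) to \(\infty\). The critical
mass ratio \(\gamma_*\approx13.607\) is defined by
\(\Lambda(\gamma_*/(1+\gamma_*))=1\). Since \(\Lambda(1/2)<1\), we have
\(\gamma_*>1\). The other quantities in the theorem are listed in the
table, and each has the same meaning as in \cite{Lakaev2026}.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
\(E_+=\max e_K\) & top of the free band\\
\(\mu_{\mathrm c}^+\) & resonant mixed coupling
(Definition~\ref{def:couplings})\\
\(\lc,\ \ls\) & thresholds for the fermion coupling
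(Definition~\ref{def:couplings})\\
\(\tau_{12}^+\) & bottom of the upper fermion-pair branches
(Definition~\ref{def:couplings})\\
\(\cU_+(K)\) & Efimov coefficient (Definition~\ref{def:U})\\
\hline
\end{tabular}
\end{center}

\begin{theorem}[{Efimov accumulation; \cite[Theorems~1.1 and~4.2]{Lakaev2026}}]
\label{thm:main}
Let \(\gamma>\gamma_*\). For all \(K\) in a neighbourhood of
\(\pi\mathbf1=(\pi,\pi,\pi)\) one has \(0<\lc<\ls\) and
\(0<\cU_+(K)<\infty\), and \(H\) has the following properties at
\(\mu=\mu_{\mathrm c}^+\).
\begin{enumerate}[(i)]
\item Let \(\lambda>\ls\). Then \((E_+,\tau_{12}^+)\) is nonempty and
disjoint from \(\sess(H)\), while \(E_+,\tau_{12}^+\in\sess(H)\).
Fix \(\zeta\in(E_+,\tau_{12}^+)\setminus\sigma(H)\). The number
\(N(\delta)\) of eigenvalues in \((E_++\delta,\zeta)\) satisfies
\begin{equation}
\label{eq:main}
N(\delta)=\cU_+(K)|\log\delta|+o(|\log\delta|),\qquad\delta\downarrow0 .
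\end{equation}
\item Let \(0\le\lambda\le\lc\). Then \(\sup\sess(H)=E_+\), and the
number \(N(\delta)\) of eigenvalues in \((E_++\delta,\infty)\)
satisfies \eqref{eq:main}.
\item Let \(\lc<\lambda\le\ls\). Then \([E_+,E_++a]\subset\sess(H)\) for
some \(a>0\), so discrete eigenvalues do not approach \(E_+\) from
above.
\end{enumerate}
The coefficient \(\cU_+(K)\) does not depend on \(\lambda\). In cases
\textup{(i)} and \textup{(ii)}, infinitely many discrete eigenvalues
converge to \(E_+\) from above.
\end{theorem}

\subsection{Proof strategy and organisation}

At the energy \(E_++\delta\), the problem is equivalent to a
\(4\times4\) operator matrix, with one row for the mixed channel and
three for the fermion channel. Its diagonal determines the essential
spectrum. Eliminating the fermion rows leaves a compact operator
\(T_\delta+Y_\delta\), where \(Y_\delta\) contains all dependence on
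\(\lambda\) and stays bounded in trace norm. In the logarithm of the
radial momentum, each scale between \(\sqrt\delta\) and \(1\)
contributes asymptotically the same amount to \(\tr T_\delta^m\).
This is the source of the factor \(|\log\delta|\).

Section~\ref{sec:model} introduces the channels,
Section~\ref{sec:ess} finds the essential spectrum above \(E_+\), and
Section~\ref{sec:count} counts the eigenvalues. Two estimates for
scalar integrals are proved in Appendix~\ref{app}.

\begin{remark}[Conventions]
We fix \(\gamma>\gamma_*\) and take \(P=K-\pi\mathbf1\) in a small
neighbourhood of \(0\) that depends only on \(\gamma\). Positive
constants \(c,C\) never depend on \(\delta\) or on the particle
momenta. Eigenvalues are counted with multiplicity, and \(n(1,A)\) is
the number of eigenvalues greater than \(1\) of a compact self-adjoint
operator \(A\). The trace and Hilbert--Schmidt norms are
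\(\|\cdot\|_1\) and \(\|\cdot\|_2\).
\end{remark}

\section{The Hamiltonian and its channels}
\label{sec:model}

We move the free maximum close to the origin, factorise the
interaction, and write the integrals of both channels in a common
form.

\subsection{Geometry of the free upper edge}

From now on, all particle momenta are measured from \(\pi\mathbf1\).
This shift commutes with the interactions. Since
\(\varepsilon(p+\pi\mathbf1)=12-\varepsilon(p)\), it gives
\begin{equation}
\label{eq:shift}
E_+-H=w-\lambda V_{12}-\mu(V_{13}+V_{23}),\qquad w=e_P-\min e_P\ge0 .
\end{equation}
For \(P=0\), the only zero of \(w\) is \((0,0)\), and it is
nondegenerate. By the implicit function theorem and compactness, for
small \(P\) there is still exactly one zero, which is nondegenerate and
continuous in \(P\). By symmetry it has the form \((k,k)\). Thus,
uniformly in small \(P\),
\begin{equation}
\label{eq:w}
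c(|x|^2+|y|^2)\le w(k+x,k+y)\le C(|x|^2+|y|^2),\qquad x,y\in\T^3 .
\end{equation}
Put \(\rho=P-2k\) and
\begin{gather*}
C_K=\gamma\diag(\cos\rho_\ell),\qquad B_K=\diag(\cos k_\ell)+C_K,\qquad
R_K=B_K-C_KB_K^{-1}C_K,\\
Q_K(x,y)=\langle B_Kx,x\rangle+2\langle C_Ky,x\rangle
+\langle B_Ky,y\rangle .
\end{gather*}
As \(x,y\to0\),
\begin{equation}
\label{eq:taylor}
\begin{aligned}
w(k+x,k+y)&=Q_K(x,y)+o(|x|^2+|y|^2),\\
\min_pw(p,k+x)&=\langle R_Kx,x\rangle+o(|x|^2).
\end{aligned}
\end{equation}
The second formula follows from the first because, by \eqref{eq:w}, the
minimum is attained at \(p=k+O(|x|)\). Both \(Q_K\) and \(R_K\) are
positive definite.

\subsection{Factorisation of the interaction}

Let \(n\in(-\pi,\pi]^3\) represent \(p+q\), and write \(p=n/2+u\),
\(q=n/2-u\). Antisymmetry then means oddness in \(u\). For \(j=1,2,3\),
put \(\phi_j(p,q)=\sqrt2\sin u_j\), and define maps from
\(\cH^{\mathrm a}\) to \(L^2(\T^3,\eta)\) by
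\[
(\Psi f)(q)=\int f(p,q)\,\eta(dp),\qquad
(\Phi_jf)(r)=\int(\phi_jf)(p,P-r-p)\,\eta(dp).
\]
Their adjoints are
\[
(\Psi^*g)(p,q)=\tfrac12[g(q)-g(p)],\qquad
(\Phi_j^*g)(p,q)=\phi_j(p,q)\,g(P-p-q).
\]
On odd functions, the kernel \(\cos(u_j-u_j')\) acts as
\(\sin u_j\sin u_j'\). Hence
\begin{equation}
\label{eq:factor}
E_+-H=w-\cL^*\cL,\qquad
\cL=\bigl(\sqrt{2\mu}\,\Psi,\sqrt\lambda\,\Phi_1,
\sqrt\lambda\,\Phi_2,\sqrt\lambda\,\Phi_3\bigr):
\cH^{\mathrm a}\to L^2(\T^3,\eta)^4 .
\end{equation}

\subsection{Channel integrals and critical couplings}

For \(\delta\ge0\) and \(j=1,2,3\), define
\[
b_0(r,\delta)=\int\frac{\eta(dp)}{\delta+w(p,r)},\qquad
b_j(r,\delta)=\int\frac{\phi_j(p,P-r-p)^2}{\delta+w(p,P-r-p)}\,\eta(dp).
\]
The function \(p_\ell\mapsto\cos p_\ell+\beta\cos(t-p_\ell)\) is a
translate of \(a(t)\cos p_\ell\), where \(a(t)=|1+\beta e^{it}|\). A
translation of \(p\) therefore brings all four integrals to the form
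\begin{equation}
\label{eq:normal}
\begin{gathered}
b_j(r,\delta)=\int\frac{f_j(u)\,\eta(du)}{\delta+W(r,u)},\\
W(r,u)=\alpha\varepsilon(r)
+2\sum_{\ell=1}^3\bigl[1+\beta-a(P_\ell-r_\ell)\cos u_\ell\bigr]-\min e_P .
\end{gathered}
\end{equation}
Here \((\alpha,\beta,f_j)=(1,\gamma,1)\) for \(j=0\), and
\((\alpha,\beta,f_j)=(\gamma,1,2\sin^2u_j)\) for \(j\ge1\). In both
cases \(W\) is the function \(w\) in new coordinates.

Uniformly in small \(P\), we have \(W(r,u)\ge c|u|^2\). For
\(|r|\le1\) this holds because \(W(r,0)\ge0\) and
\(a(P_\ell-r_\ell)\ge c\). For \(|r|\ge1\), \eqref{eq:w} gives
\(W\ge c\). By dominated convergence, each \(b_j\) is finite and
jointly continuous in \((P,r,\delta)\), including at \(\delta=0\). It is
positive and decreases strictly to \(0\) as \(\delta\to\infty\). The
functions
\[
b^-(\delta)=\min_{r\in\T^3,\ j\ge1}b_j(r,\delta),\qquad
b^+(\delta)=\max_{r\in\T^3,\ j\ge1}b_j(r,\delta)
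\]
are therefore continuous on \([0,\infty)\) and decrease strictly
to \(0\).

\begin{definition}[Critical couplings and the upper branches]
\label{def:couplings}
Set
\[
\mu_{\mathrm c}^+=1/b_0(k,0),\qquad \lc=1/b^+(0),\qquad \ls=1/b^-(0).
\]
The fermion-channel operator \(E_+-w+\lambda V_{12}\) preserves the
momentum \(r=P-p-q\) of the third particle. Its fibre at \(r\) acts on
odd functions of \(u\) as \(E_+-W(r,\cdot)+\lambda\Pi\), where \(\Pi\)
is the orthogonal projection onto the span of the three functions
\(\sin u_j\). For \(\lambda>\ls\), let \(\tau_{12}^+\) be the infimum,
over all \(r\), of the eigenvalues of this fibre that lie above its
essential spectrum.
\end{definition}

In the rest of the paper, \(\mu=\mu_{\mathrm c}^+\) and
\(\Delta(r,\delta)=1-\mu b_0(r,\delta)\).

\section{Threshold estimates and the essential spectrum}
\label{sec:ess}

We state one estimate for each channel and then determine
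\(\sess(H)\cap(E_+,\infty)\).

\subsection{Threshold behaviour of the channel integrals}

Put
\[
J(n)=\int\frac{\eta(du)}
{2\sum_\ell|1+\gamma e^{in_\ell}|(1-\cos u_\ell)},\qquad
d_K(x)=\frac{\sqrt{\langle R_Kx,x\rangle}}{4\pi\sqrt{\det B_K}}
+\langle\nabla J(P-k),x\rangle .
\]
Since \(\gamma>1\), every \(n\)-derivative of the integrand is
\(O(|u|^{-2})\), so \(J\) is smooth. It is also even, so
\(\nabla J(0)=0\). The next two lemmas are proved in
Appendix~\ref{app}.

\begin{lemma}[Mixed channel]
\label{lem:mixed}
For small \(P\), one has \(\Delta(k+x,\delta)\ge c|x|\) for all
\(x\in\T^3\) and \(\delta\ge0\). Moreover,
\[
\Delta(k+x,\delta)=\mu\,d_K(x)+o(|x|)
\qquad\text{as }x\to0\text{ and }\delta/|x|^2\to0 .
\]
\end{lemma}

\begin{lemma}[Fermion channel]
\label{lem:fermion}
For small \(P\) and \(j=1,2,3\), there is a point \(r^{(j)}\in\T^3\)
such that
\[
b_j(r,0)\le b^+(0)-c|r-r^{(j)}|^2,\qquad r\in\T^3 .
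\]
\end{lemma}

Lemma~\ref{lem:mixed} implies \(d_K(x)\ge c|x|\) by homogeneity, and
\(\min_r\Delta(r,\delta)>0\) for \(\delta>0\) by strict monotonicity in
\(\delta\). Lemma~\ref{lem:fermion} implies \(b^-(0)<b^+(0)\), so that
\(0<\lc<\ls\).

\subsection{Essential spectrum and the internal gap}

We shall use Schur complements in the following form. If \(A,D\) are
bounded and self-adjoint, \(G\) is bounded, and \(D\) is invertible,
then
\[
\begin{pmatrix}A&G^*\\G&D\end{pmatrix}
=\begin{pmatrix}I&G^*D^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}A-G^*D^{-1}G&0\\0&D\end{pmatrix}
\begin{pmatrix}I&0\\D^{-1}G&I\end{pmatrix}.
\]
So the matrix and its complement \(A-G^*D^{-1}G\) have kernels of the
same dimension, and one is Fredholm exactly when the other is.

Let \(\delta>0\). By \eqref{eq:factor}, the two Schur complements of
\(\left(\begin{smallmatrix}w+\delta&\cL^*\\
\cL&I\end{smallmatrix}\right)\) are \(E_++\delta-H\) and the channel
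matrix
\begin{equation}
\label{eq:M}
M(\delta)=I-\cL(w+\delta)^{-1}\cL^*
=\begin{pmatrix}\Delta_\delta+\mu\Gamma_\delta&-G_\delta^*\\
-G_\delta&D_\delta\end{pmatrix}.
\end{equation}
Here \(\Delta_\delta\) and \(D_\delta\) multiply by
\(\Delta(\cdot,\delta)\) and
\(\diag\bigl(1-\lambda b_j(\cdot,\delta)\bigr)_{j=1}^3\). The block
\(D_\delta\) is diagonal because \(W\) is even in each \(u_\ell\). The
operator \(\Gamma_\delta\) and the three components of \(G_\delta\) have
the kernels
\[
\Gamma_\delta(q,p)=\frac1{\delta+w(p,q)},\qquad
G_{\delta,j}(r,q)=\sqrt{2\lambda\mu}\,
\frac{\phi_j(P-r-q,q)}{\delta+w(P-r-q,q)} .
\]
These kernels are bounded, so \(\Gamma_\delta\) and \(G_\delta\) are
Hilbert--Schmidt.

\begin{proposition}[Essential spectrum above the free band]
\label{prop:ess}
For \(\delta>0\), the following are equivalent:
\begin{equation}
\label{eq:ess}
E_++\delta\in\sess(H);\qquad D_\delta\text{ is not invertible};\qquad
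\lambda b^-(\delta)\le1\le\lambda b^+(\delta).
\end{equation}
Let \(\delta_\pm\) denote the positive root of
\(\lambda b^\pm(\delta)=1\) when it exists. Then
\[
\sess(H)\cap(E_+,\infty)=
\begin{cases}
\varnothing,&0\le\lambda\le\lc,\\
(E_+,E_++\delta_+],&\lc<\lambda\le\ls,\\
[E_++\delta_-,E_++\delta_+],&\lambda>\ls .
\end{cases}
\]
In the last case, \(\tau_{12}^+=E_++\delta_-\).
\end{proposition}

\begin{proof}
The point \(E_++\delta\) lies in \(\sess(H)\) exactly when
\(E_++\delta-H\), and hence \(M(\delta)\), is not Fredholm. Modulo
compact operators, \(M(\delta)\) equals
\(\Delta_\delta\oplus D_\delta\), and \(\Delta_\delta\) is invertible.
Multiplication by a continuous function on \(\T^3\) is invertible if
the function has no zero, and is not Fredholm otherwise. So each of the
first two conditions says that \(\lambda b_j(r,\delta)=1\) for some
\(r\) and some \(j\ge1\).

The ranges of \(b_1(\cdot,\delta)\), \(b_2(\cdot,\delta)\) and
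\(b_3(\cdot,\delta)\) are intervals. They have a common point, because
\(W(P,u)\) is symmetric in \(u_1,u_2,u_3\) and so the three functions
agree at \(r=P\). Their union is therefore
\([b^-(\delta),b^+(\delta)]\). This proves the equivalence, and the
three cases follow from the monotonicity of \(b^\pm\).

Let \(\lambda>\ls\). For every \(r\) and \(j\ge1\), the equation
\(\lambda b_j(r,\delta)=1\) has exactly one root \(\delta_j(r)>0\). The
three functions \(\sin u_j/(\delta_j(r)+W(r,u))\) are orthogonal
eigenfunctions of the fibre at \(r\), with eigenvalues
\(E_++\delta_j(r)\). Since \(\Pi\) has rank three, the fibre has no
other eigenvalue above its essential spectrum. The least of all these
roots is \(\delta_-\).
\end{proof}

\section{Upper-threshold Efimov asymptotics}
\label{sec:count}

We define the coefficient, reduce the count to a compact operator, and
compute the traces of its powers.

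\subsection{The Efimov coefficient}

For \(\omega\in\Sph^2\), write \(\tilde\omega=R_K^{-1/2}\omega\). For
\(u\in\R\), let \(\cS(u)\) be the operator on \(L^2(\Sph^2)\) whose
kernel with respect to surface measure is
\begin{equation}
\label{eq:S}
\cS(u;\omega,\nu)=-\frac{(2\pi)^{-3}(\det R_K)^{-1/2}}
{\sqrt{d_K(\tilde\omega)\,d_K(\tilde\nu)}\;
Q_K(e^{u/2}\tilde\omega,e^{-u/2}\tilde\nu)} .
\end{equation}
Then \(\cS(-u)=\cS(u)^*\) and \(|\cS(u;\omega,\nu)|\le Ce^{-|u|}\).
Hence
\[
\widehat\cS(s)=\int_\R e^{-isu}\cS(u)\,du
\]
is a holomorphic Hilbert--Schmidt-valued function in the strip
\(|\operatorname{Im}s|<1\). For real \(s\) it is self-adjoint, and it
tends to \(0\) as \(s\to\pm\infty\) by the Riemann--Lebesgue lemma.

\begin{definition}[Efimov coefficient]
\label{def:U}
Set
\[
\cU_+(K)=\frac1{4\pi}\int_\R n\bigl(1,\widehat\cS(s)\bigr)\,ds .
\]
\end{definition}

The kernel \eqref{eq:S} is the logarithmic kernel of \cite{Lakaev2026},
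so this is the coefficient of \cite[Definition~4.1]{Lakaev2026}. It
does not involve \(\lambda\). It is finite by Plancherel's theorem,
since \(n(1,\widehat\cS(s))\le\|\widehat\cS(s)\|_2^2\).

\subsection{Birman--Schwinger reduction}
\label{subsec:BS}

In this subsection, either \(\lambda>\ls\) or \(\lambda\le\lc\). In the
first case put \(\delta_0=\zeta-E_+\). In the second, choose
\(\delta_0>0\) with \(E_++\delta_0>\|H\|\). In both cases \(N(\delta)\)
is the number of eigenvalues in \((E_++\delta,E_++\delta_0]\). By
Proposition~\ref{prop:ess}, \(D_\delta\) is invertible for
\(0<\delta\le\delta_0\). For these \(\delta\), define the compact
self-adjoint operators
\[
T_\delta=-\mu\,\Delta_\delta^{-1/2}\Gamma_\delta\Delta_\delta^{-1/2},
\qquad
Y_\delta=\Delta_\delta^{-1/2}G_\delta^*D_\delta^{-1}G_\delta
\Delta_\delta^{-1/2},\qquad A_\delta=T_\delta+Y_\delta .
\]

\begin{proposition}[Counting identity]
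\label{prop:BS}
For \(0<\delta<\delta_0\),
\[
N(\delta)=n(1,A_\delta)-n(1,A_{\delta_0}).
\]
\end{proposition}

\begin{proof}
The Schur complement of \(D_\delta\) in \eqref{eq:M} is
\(Z(\delta)=\Delta_\delta^{1/2}(I-A_\delta)\Delta_\delta^{1/2}\).
Its essential spectrum lies in \((0,\infty)\), it has
\(n(1,A_\delta)\) negative eigenvalues, and
\[
\dim\ker Z(\delta)=\dim\ker M(\delta)=\dim\ker(E_++\delta-H).
\]
Put \(Xg=(g,D_\delta^{-1}G_\delta g)\). Then \(MXg=(Zg,0)\) and
\(Z=X^*MX\). The \(\delta\)-derivative \(X'\) has zero first
component, so \((X')^*MX=0\). Therefore
\[
Z'=X^*M'X=X^*\cL(w+\delta)^{-2}\cL^*X\ge0 .
\]
The min--max values \(z_1(\delta)\le z_2(\delta)\le\cdots\) of
\(Z(\delta)\) are thus continuous and nondecreasing. None vanishes on
an interval, since \(H\) has only countably many eigenvalues. So each
has at most one zero, and
\[
N(\delta)=\#\{i:z_i(\delta)<0\le z_i(\delta_0)\}
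=n(1,A_\delta)-n(1,A_{\delta_0}).\qedhere
\]
\end{proof}

\begin{lemma}[Trace-norm bound for the fermion term]
\label{lem:Y}
One has \(\|Y_\delta\|_1\le C\) for \(0<\delta\le\delta_0\).
\end{lemma}

\begin{proof}
For \(j\ge1\) we have \(|1-\lambda b_j(r,\delta)|\ge c|r-r^{(j)}|^2\).
If \(\lambda\le\lc\), this follows from Lemma~\ref{lem:fermion} and
\(1-\lambda b_j(r,\delta)\ge1-\lc b_j(r,0)\). If \(\lambda>\ls\), it
follows from \(\lambda b_j(r,\delta)-1\ge\lambda b^-(\delta_0)-1>0\).

Let \(p+q+r=P\). By \eqref{eq:w},
\[
\phi_j^2=1-\cos(p_j-q_j)\le Cw,\qquad
w\ge c\,(|q-k|^2+|r-\rho|^2)\ge c\,|q-k|^{3/2}|r-\rho|^{1/2}.
\]
Together with \(\Delta(q,\delta)\ge c|q-k|\), these bounds give
\[
\|Y_\delta\|_1
\le\bigl\||D_\delta|^{-1/2}G_\delta\Delta_\delta^{-1/2}\bigr\|_2^2
\le C\sum_{j=1}^3\int\frac{\eta(dq)}{|q-k|^{5/2}}
\int\frac{\eta(dr)}{|r-\rho|^{1/2}|r-r^{(j)}|^2}.
\]
The last integrand is at most \(|r-\rho|^{-5/2}+|r-r^{(j)}|^{-5/2}\).
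Since \(5/2<3\), both integrals are finite.
\end{proof}

\subsection{Traces of powers}

\begin{proposition}[Logarithmic trace asymptotics]
\label{prop:traces}
The norms \(\|T_\delta\|\) are bounded, and for every integer
\(m\ge2\),
\begin{equation}
\label{eq:traces}
\lim_{\delta\downarrow0}\frac{\tr T_\delta^m}{|\log\delta|}
=\frac1{4\pi}\int_\R\tr\widehat\cS(s)^m\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Write \(\delta=e^{-2L}\). Parametrise the two momenta in the kernel of
\(T_\delta\) as \(k+x\) and \(k+y\), with \(x=e^t\tilde\omega\) and
\(y=e^{t'}\tilde\nu\). Then
\(\eta(dx)=(2\pi)^{-3}(\det R_K)^{-1/2}e^{3t}\,dt\,d\omega\). Up to a
zero direct summand, \(T_\delta\) is therefore unitarily equivalent to
the operator on \(L^2(\R\times\Sph^2)\) with kernel
\[
\mathsf T_\delta(t,\omega;t',\nu)
=-\frac{\mu\,(2\pi)^{-3}(\det R_K)^{-1/2}\,e^{3(t+t')/2}}
{\sqrt{\Delta(k+x,\delta)\Delta(k+y,\delta)}\,
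\bigl[\delta+w(k+x,k+y)\bigr]}
\]
for \(x,y\in(-\pi,\pi]^3\), and zero otherwise.

We use two properties of this kernel. First, by \eqref{eq:w} and
Lemma~\ref{lem:mixed},
\begin{equation}
\label{eq:major}
|\mathsf T_\delta(t,\omega;t',\nu)|
\le\frac{Ce^{t+t'}}{e^{-2L}+e^{2t}+e^{2t'}}
\le C\min\bigl\{e^{-|t-t'|},\,e^{t'+L}\bigr\}.
\end{equation}
In particular, Schur's test gives \(\|T_\delta\|\le C\). Second, fix
\(0<\theta<1\) and let \(L\to\infty\). At \(t=-\theta L\) we have
\(e^t\to0\) and \(\delta/e^{2t}\to0\). So \eqref{eq:taylor} and
Lemma~\ref{lem:mixed} give, for all fixed \(u,u',\omega,\nu\),
\begin{equation}
\label{eq:limit}
\mathsf T_\delta(-\theta L+u,\omega;-\theta L+u',\nu)
\longrightarrow\cS(u-u';\omega,\nu).
\end{equation}

Since \(T_\delta\) is Hilbert--Schmidt,
\(\tr T_\delta^m=\int_\R F_\delta(t)\,dt\), where
\[
F_\delta(t)=\int\prod_{i=1}^m
\mathsf T_\delta(t+u_{i-1},\omega_{i-1};t+u_i,\omega_i)\,
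du_1\cdots du_{m-1}\,d\omega_1\cdots d\omega_m ,
\]
with \(u_0=u_m=0\) and \(\omega_0=\omega_m\). By \eqref{eq:major}, the
product of the first \(m-1\) factors is bounded by the integrable
function \(\prod_{i<m}Ce^{-|u_i-u_{i-1}|}\). The last factor is bounded
by \(C\min\{1,e^{t+L}\}\). Thus
\(|F_\delta(t)|\le C_m\min\{1,e^{t+L}\}\). Also, \(F_\delta(t)=0\) when
\(t\) exceeds a fixed constant. The complement of \((-L,0)\) therefore
contributes \(O(1)\) to the trace, and
\[
\frac{\tr T_\delta^m}{L}=\int_0^1F_\delta(-\theta L)\,d\theta+O(L^{-1}).
\]
By \eqref{eq:limit} and dominated convergence with the same majorant,
the right-hand side tends to
\[
\int_\R\tr\bigl[\cS^{*(m-1)}(u)\,\cS(-u)\bigr]\,du
=\frac1{2\pi}\int_\R\tr\widehat\cS(s)^m\,ds .
\]
Here \(\cS^{*(m-1)}\) is the \((m-1)\)-fold convolution of \(\cS\), and
the equality is Parseval's identity for Hilbert--Schmidt-valued
functions. Finally, \(|\log\delta|=2L\).
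\end{proof}

\subsection{Positivity of the coefficient}

\begin{proposition}[Supercritical mass ratios]
\label{prop:positive}
If \(\gamma>\gamma_*\) and \(P\) is small, then \(\cU_+(K)>0\).
\end{proposition}

\begin{proof}
Let \(P=0\) and \(\varkappa=\gamma/(1+\gamma)\). Then
\[
B_K=(1+\gamma)I,\quad C_K=\gamma I,\quad
R_K=(1+\gamma)(1-\varkappa^2)I,\quad
d_K(\tilde\omega)=\frac1{4\pi(1+\gamma)^{3/2}},
\]
and \eqref{eq:S} becomes
\[
\cS(u;\omega,\nu)
=-\frac{1}{4\pi^2\sqrt{1-\varkappa^2}\,
(\cosh u+\varkappa\,\omega\cdot\nu)} .
\]
For \(|a|<1\) and continuous \(g\),
\[
\int_\R\frac{du}{\cosh u+a}=\frac{\pi-2\arcsin a}{\sqrt{1-a^2}},\qquad
\int_{\Sph^2}g(\omega\cdot\nu)\,\nu\,d\nu
=2\pi\omega\int_{-1}^1t\,g(t)\,dt .
\]
Comparing with \eqref{eq:Lambda}, we see that \(\psi(\omega)=\omega_3\)
satisfies \(\widehat\cS(0)\psi=\Lambda(\varkappa)\psi\). Since
\(\gamma>\gamma_*\), we have \(\Lambda(\varkappa)>1\).

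The matrices \(B_K,C_K,R_K\) and the vector \(\nabla J(P-k)\) are
continuous in \(P\). So the kernel \eqref{eq:S} is continuous in \(P\)
and is bounded by \(Ce^{-|u|}\) uniformly in small \(P\). By dominated
convergence, \(\langle\widehat\cS(s)\psi,\psi\rangle>\|\psi\|^2\) for
all real \((P,s)\) near \((0,0)\). For these values,
\(n(1,\widehat\cS(s))\ge1\).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) follows from Proposition~\ref{prop:ess}, because
\(\sess(H)\) is closed. Now let \(\lambda>\ls\) or \(\lambda\le\lc\).
Choose \(C_0\) bounding \(\|T_\delta\|\), \(\|A_\delta\|\) and
\(\|\widehat\cS(s)\|\) for \(0<\delta\le\delta_0\) and \(s\in\R\).
Telescoping and Lemma~\ref{lem:Y} give
\[
|\tr A_\delta^m-\tr T_\delta^m|\le mC_0^{m-1}\|Y_\delta\|_1=O(1).
\]
So \eqref{eq:traces} also holds with \(A_\delta\) in place of
\(T_\delta\).

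Define finite positive measures \(\xi_\delta\) and \(\xi\) on
\([-C_0,C_0]\) by
\[
\int g\,d\xi_\delta=\frac{\tr[A_\delta^2\,g(A_\delta)]}{|\log\delta|},
\qquad
\int g\,d\xi=\frac1{4\pi}\int_\R
\tr\bigl[\widehat\cS(s)^2g(\widehat\cS(s))\bigr]\,ds .
\]
We have shown that every moment of \(\xi_\delta\), including its total
mass, converges to that of \(\xi\). By the Weierstrass theorem,
\(\xi_\delta\to\xi\) weakly.

The analytic Fredholm theorem \cite[Theorem~VI.14]{ReedSimon} says
that, for a holomorphic compact-valued function \(F\) on a connected
open set, \(I-F(s)\) is invertible either nowhere or outside a discrete
set. For \(F=\widehat\cS\) the second alternative holds, since
\(\widehat\cS(s)\to0\) as \(s\to\pm\infty\). Hence \(\xi(\{1\})=0\).
The bounded function \(g(t)=t^{-2}\mathbf1_{(1,\infty)}(t)\) is thus
continuous \(\xi\)-almost everywhere, and
\[
\frac{n(1,A_\delta)}{|\log\delta|}=\int g\,d\xi_\delta
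\longrightarrow\int g\,d\xi=\cU_+(K).
\]
With Proposition~\ref{prop:BS}, this proves \eqref{eq:main}.

By Proposition~\ref{prop:positive}, the finite numbers \(N(\delta)\)
tend to infinity. So discrete eigenvalues accumulate at \(E_+\) from
above, and \(E_+\in\sess(H)\). The remaining assertions of (i) and (ii)
are contained in Proposition~\ref{prop:ess}.
\end{proof}

\section{Concluding remarks}

Apart from the fixed upper bound on its support in \(t\), the kernel of
\(T_\delta\) enters Proposition~\ref{prop:traces} only through the
majorant \eqref{eq:major} and the pointwise limit \eqref{eq:limit}.
This is why leading terms suffice in \eqref{eq:taylor} and
Lemma~\ref{lem:mixed}. For the same reason, the method gives no rate
for the remainder in \eqref{eq:main}. The hypothesis
\(\gamma>\gamma_*\) is used only in Proposition~\ref{prop:positive};
the other lemmas and propositions need only \(\gamma>1\). We have not
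revisited the supplementary results of \cite{Lakaev2026}, such as the
expansion of \(\tau_{12}^+\) for large \(\lambda\).

\appendix
\section{Technical lemmas}
\label{app}

We prove Lemmas~\ref{lem:mixed} and~\ref{lem:fermion} from the common
form \eqref{eq:normal}. One comparison reduces both to a neighbourhood
of \(r=0\).

\begin{lemma}[Localisation of the maxima]
\label{lem:local}
Let \(U\) be a small open ball centred at \(0\). For all sufficiently
small \(P\),
\[
\max_{r\notin U}b_j(r,0)<b_j(k,0),\qquad j=0,1,2,3 .
\]
\end{lemma}

\begin{proof}
By joint continuity and compactness, it suffices to show that
\(b_j(r,0)<b_j(0,0)\) when \(P=0\) and \(r\ne0\). Since
\(a(t)\ge\beta-1\),
\[
0\le1+\beta-a(t)=\frac{2\beta(1-\cos t)}{1+\beta+a(t)}\le1-\cos t .
\]
As \(\alpha\ge1\), it follows that
\[
W(r,u)-W(0,u)=\alpha\varepsilon(r)
+2\sum_\ell[1+\beta-a(r_\ell)]\cos u_\ell
\ge(\alpha-1)\varepsilon(r)\ge0 .
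\]
The difference is strictly positive where all \(\cos u_\ell>0\).
Inserting this in \eqref{eq:normal} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
Take \(j=0\) in \eqref{eq:normal}. Let \(r=k+x\) with \(x\ne0\), and let
\(0\le\delta\le1\). Put
\[
s^2=\delta+W(r,0)=\delta+\min_pw(p,r),\qquad
h(u)=2\sum_\ell a(P_\ell-r_\ell)(1-\cos u_\ell).
\]
Uniformly in small \(P\), we have \(c|x|\le s\le C\) and
\(c|u|^2\le h(u)\le C|u|^2\). Note that
\[
\frac1\mu=J(P-k),\qquad J(P-r)=\int\frac{d\eta}{h},\qquad
b_0(r,\delta)=\int\frac{d\eta}{h+s^2}.
\]
Subtracting the last two integrals and substituting \(u=sv\), we obtain
\begin{equation}
\label{eq:Delta}
\begin{gathered}
\mu^{-1}\Delta(r,\delta)=J(P-k)-J(P-r)+s\,\mathcal I,\\
\mathcal I=\frac1{(2\pi)^3}\int_{[-\pi/s,\pi/s]^3}
\frac{dv}{h_s(v)[1+h_s(v)]},\qquad h_s(v)=s^{-2}h(sv).
\end{gathered}
\end{equation}
On the domain of integration, \(c|v|^2\le h_s(v)\le C|v|^2\).

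\emph{Lower bound.} These estimates give \(s\,\mathcal I\ge c_1|x|\),
with \(c_1>0\) independent of \(P\). Since \(\nabla J(0)=0\), there is
a ball \(U\) centred at \(0\) such that
\(|J(P-k)-J(P-r)|\le c_1|x|/2\) for \(r\in U\) and small \(P\). Hence
\(\Delta(r,0)\ge c|x|\) in \(U\). Outside \(U\),
Lemma~\ref{lem:local} gives \(\Delta(r,0)\ge c\). Since
\(\Delta(k,0)=0\) and \(\Delta\) increases with \(\delta\), the bound
holds for all \(x\) and all \(\delta\ge0\).

\emph{Leading term.} Fix \(P\), and let \(x\to0\) with
\(\delta/|x|^2\to0\). By \eqref{eq:taylor},
\(s=\sqrt{\langle R_Kx,x\rangle}+o(|x|)\). Also,
\[
h_s(v)\longrightarrow\sum_\ell a(P_\ell-k_\ell)v_\ell^2
=\langle B_Kv,v\rangle ,
\]
where the equality follows by comparing Hessians in
\(W(k,u)=w(k+u,k)\). By dominated convergence,
\[
\mathcal I\longrightarrow
\frac1{(2\pi)^3\sqrt{\det B_K}}\int_{\R^3}\frac{dv}{|v|^2(1+|v|^2)}
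=\frac1{4\pi\sqrt{\det B_K}} .
\]
Finally, \(J(P-k)-J(P-r)=\langle\nabla J(P-k),x\rangle+o(|x|)\).
Substitution in \eqref{eq:Delta} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fermion}]
Take \(j\ge1\) in \eqref{eq:normal}. For \((P,r)\) near \((0,0)\), the
function \(W(r,u)=w(n/2+u,n/2-u)\), with \(n=P-r\), is smooth. Since
\(\nabla w(k,k)=0\), \eqref{eq:w} gives \(|\nabla w|^2\le Cw\), and
hence \(|\nabla_rW|^2\le CW\). Also, \(f_j\le2|u|^2\le CW\). It follows
that \(f_j/W\) and its first two \(r\)-derivatives are bounded by
\(C/W\le C|u|^{-2}\), uniformly in \((P,r)\). We may therefore
differentiate twice under the integral, and the Hessian
\(\nabla_r^2b_j(r,0)\) is continuous in \((P,r)\).

At \(P=r=0\), we have \(\nabla_rW=0\) and
\(\nabla_r^2W=\diag(2\gamma+\cos u_\ell)>0\). So at this point
\[
\nabla_r^2b_j=-\int\frac{f_j\,\nabla_r^2W}{W^2}\,d\eta<0 .
\]
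By continuity, \(\nabla_r^2b_j(r,0)\le-cI\) on a fixed ball \(U\)
centred at \(0\), for all small \(P\). By Lemma~\ref{lem:local}, the
maximum of \(b_j(\cdot,0)\) is attained at a point \(r^{(j)}\in U\) and
is strictly greater than the maximum outside \(U\). Taylor's formula in
\(U\) now gives
\[
b_j(r,0)\le b_j(r^{(j)},0)-c|r-r^{(j)}|^2,\qquad r\in\T^3,
\]
and \(b_j(r^{(j)},0)\le b^+(0)\).
\end{proof}

\end{document}
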